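\documentclass[a4paper,11pt]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fnum}{f^{\mathrm{num}}}
\newcommand{\Fnum}{F^{\mathrm{num}}}
\newcommand{\pnum}{p^{\mathrm{num}}}
\newcommand{\fec}{f^{\mathrm{ec}}}
\newcommand{\unew}{u^{\mathrm{new}}}
\newcommand{\tv}{\tilde v}
\newcommand{\mean}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\logmean}[1]{\mean{#1}_{\mathrm{log}}}
\newcommand{\geomean}[1]{\mean{#1}_{\mathrm{geo}}}
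\newcommand{\harmean}[1]{\mean{#1}_{\mathrm{har}}}

\title{Entropy Conservative Numerical Fluxes for the Euler Equations and
       Positivity of the Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ranocha (2018) proved that several entropy conservative fluxes for the Euler
equations keep the density non-negative if local Lax-Friedrichs dissipation is
added, and left the corresponding question for the pressure open.

This question is settled in three steps. Firstly, the answer is negative for these
fluxes, and for every entropy conservative flux that is kinetic energy preserving or
has a density flux independent of the pressure. Whatever dissipation coefficient is
used, the admissible CFL number tends to zero with growing density ratio. The rate
obtained is sharp. Secondly, an affordable entropy conservative flux is constructed
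that preserves positivity of both density and pressure with the usual dissipation and
CFL condition, for every ratio of specific heats and in every dimension. Thirdly, this
flux satisfies a fully discrete entropy inequality under a CFL condition that is
uniform up to vacuum. It obeys the minimum principle for the specific entropy if the
dissipation is enlarged by a fixed factor, whereas no entropy conservative flux does
so with the usual dissipation.
\end{abstract}

\section{Introduction}

A common way to obtain an entropy stable surface flux is to take a flux $\fec$ that is
entropy conservative in the sense of Tadmor \cite{tadmor1987,tadmor2003} and to add
the local Lax-Friedrichs (LLF) dissipation $-\frac{\lambda}{2}\jump{u}$. The same
$\fec$ can then serve as volume flux in the high-order schemes of Fisher and Carpenter
\cite{fisher2013}. In gas dynamics, the entropy is only defined as long as density and
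pressure are positive. Hence, it matters whether this construction keeps them so.

Ranocha \cite[Theorem 6.1]{ranocha2018} showed for a class of fluxes including the one
of Chandrashekar \cite{chandrashekar2013} that the first order scheme keeps the
density non-negative if $\lambda \geq \max|v|$ and $\Delta t \leq \Delta x/(2\lambda)$.
The point of this condition is that it does not degenerate near vacuum. The pressure
stayed positive in his experiments with these fluxes, and a proof of this observation
is the first open problem in \cite[Section 8]{ranocha2018}.

The later positivity results known to the author are of a different kind. Upperman and
Yamaleev \cite{upperman2021} obtain a positive internal energy for time steps below a
root of a quadratic polynomial depending on the numerical solution. Artiano et al.\
\cite[Section 4]{artiano2026} prove positivity of the pressure for a formulation
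evolving the potential temperature instead of the total energy, with a CFL condition
containing ratios of neighbouring potential temperatures. Other methods, e.g.\
\cite{lin2022}, are limited towards a separate low order scheme. For the classical LLF
flux, positivity \cite{perthame1996,zhang2010} and, with a guaranteed wave speed bound,
all invariant domain properties \cite{guermond2016} are known, but its central part is
not entropy conservative.

Here, it is shown that the pressure can become negative for the fluxes of
\cite{ranocha2018}. This is forced by either of two popular design criteria, namely
kinetic energy preservation \cite{jameson2008} and a density flux without influence of
the pressure \cite{derigs2017,ranocha2018,ranocha2022}. For a density ratio $R$, the
CFL number must be $O(\log R/\sqrt{R})$, however $\lambda$ is chosen
(Theorem~\ref{thm:necessary}), and this rate is attained
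(Theorem~\ref{thm:sufficient}).

The main result is that the restriction disappears for a new flux violating both
criteria. It is given in closed form, entropy conservative, and preserves pressure
equilibria (Theorem~\ref{thm:flux}). With $\lambda \geq \max(|v|+c)$, it preserves
positivity of density and pressure under the CFL condition of \cite{ranocha2018}
(Theorem~\ref{thm:positivity}). Moreover, any fixed positive multiple of this
dissipation yields positivity and a fully discrete entropy inequality for a CFL number
independent of the data (Theorem~\ref{thm:entropy}). The minimum principle for the
specific entropy holds for a sufficiently large multiple (Theorem~\ref{thm:minimum}).
For the multiple one, it fails for every entropy conservative flux
(Theorem~\ref{thm:no-minimum}).

The setting is described in sections~\ref{sec:Euler} and \ref{sec:FV}. Known fluxes are
analysed in section~\ref{sec:known}, followed by the new flux in section~\ref{sec:new}
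and its entropy properties in section~\ref{sec:entropy}. Section~\ref{sec:summary}
contains conclusions and the questions left open.

\section{Euler Equations}
\label{sec:Euler}

A perfect gas in $d \geq 1$ space dimensions with arbitrary ratio of specific heats
$\gamma > 1$ is considered. The conserved variables, the flux in the direction of a
unit vector $n$, and the pressure are
\begin{equation}
  u = (\rho, \rho v, \rho e), \qquad
  f(u) = v_n u + p\,(0, n, v_n), \qquad
  p = (\gamma-1)\bigl(\rho e - \tfrac12 \rho |v|^2\bigr),
\end{equation}
where the index $n$ denotes the scalar product with $n$. The admissible states form the
convex cone $G = \{u : \rho > 0,\ p > 0\}$. The abbreviations
\[
  k = \frac{1}{\gamma-1}, \qquad \beta = \frac{\rho}{p}, \qquad
  c = \sqrt{\frac{\gamma p}{\rho}}, \qquad s = \log\frac{p}{\rho^\gamma}
\]
are used throughout. The entropy $U = -k\rho s$ has a positive definite Hessian on $G$,
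the flux $v_n U$, and the entropy variables $w = U'(u)$. The flux potential is
$w \cdot f - v_n U = \rho v_n$. Since $p$ is a concave function of $u$, the sets
$\{u \in G : s \geq s_0\}$ are convex.

Following Wu and Shu \cite{wu2023}, positivity of the pressure is expressed by linear
inequalities. For $\xi \in \R^d$ and
$q = (q_\rho, q_{\rho v}, q_{\rho e}) \in \R^{d+2}$, set
\[
  \ell_\xi(q) = q_{\rho e} - \xi \cdot q_{\rho v} + \tfrac12 |\xi|^2 q_\rho .
\]
Then
\begin{gather}
\label{eq:ell}
  \ell_\xi(u) = \tfrac12 \rho |v-\xi|^2 + kp, \qquad
  \ell_\xi(f(u)) = v_n \ell_\xi(u) + p\,(v-\xi)_n,
  \\
\label{eq:w}
  w \cdot q = (k\gamma + \log\rho + k\log\beta)\, q_\rho - \beta\, \ell_v(q).
\end{gather}
Write $q \preceq q'$ if $\ell_\xi(q) \leq \ell_\xi(q')$ for all $\xi$. Intervals of
this order are bounded, since the $\ell_\xi$ span the dual space. If $u \in G$ and
$u \preceq u'$, then $\rho \leq \rho'$ (let $|\xi| \to \infty$) and $p \leq p'$ (choose
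$\xi = v'$), so that $u' \in G$. Since $\ell_\xi(u) \geq \sqrt{2k\rho p}\,|v-\xi|$,
every $u \in G$ satisfies
\begin{equation}
\label{eq:f-bound}
  p\,|v-\xi| \leq \frac{c}{\sqrt{2k\gamma}}\, \ell_\xi(u), \qquad
  \pm f(u) \preceq (|v_n| + c)\, u,
\end{equation}
where $k\gamma = k+1 > 1$ has been used.

\section{Numerical Fluxes and Finite Volume Methods}
\label{sec:FV}

For two states $u_\pm \in G$, the jump and the arithmetic mean of a quantity $b$ are
$\jump{b} = b_+ - b_-$ and $\mean{b} = (b_- + b_+)/2$. For $b_\pm > 0$, the means
\[
  \harmean{b} = \frac{b_- b_+}{\mean{b}}, \qquad
  \geomean{b} = \sqrt{b_- b_+}, \qquad
  \logmean{b} = \frac{\jump{b}}{\jump{\log b}} = \int_0^1 b_-^{1-t} b_+^t \,\mathrm{d}t
\]
are real analytic and fulfil
$\harmean{b} \leq \geomean{b} \leq \logmean{b} \leq \mean{b}$. In addition, the density
weighted quantities
\begin{equation}
  \alpha_\pm = \frac{\rho_\pm}{\rho_- + \rho_+}, \quad
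  \tv = \alpha_- v_- + \alpha_+ v_+, \quad
  \tilde c = \alpha_- c_- + \alpha_+ c_+, \quad
  \kappa = \alpha_- \alpha_+ |\jump{v}|^2
\end{equation}
are needed. Since $v_\pm - \tv = \pm\alpha_\mp \jump{v}$, the last one is the variance
$\kappa = \sum_\pm \alpha_\pm |v_\pm - \tv|^2$. Thus,
\begin{equation}
\label{eq:ell-mean}
  \ell_\xi(\mean{u}) = \tfrac12 \mean{\rho} \bigl(|\tv-\xi|^2 + \kappa\bigr) + k\mean{p}.
\end{equation}

\begin{definition}
A continuous flux $\fec(u_-,u_+)$ with $\fec(u,u) = f(u)$ is \emph{entropy
conservative} \cite{tadmor1987} if $\jump{w} \cdot \fec = \jump{\rho v_n}$. By
\eqref{eq:w}, this means
\begin{equation}
\label{eq:EC}
  \jump{\log\rho + k\log\beta}\, \fec_\rho
  - \beta_+ \ell_{v_+}(\fec) + \beta_- \ell_{v_-}(\fec) = \jump{\rho v_n}.
\end{equation}
It \emph{preserves pressure equilibria} \cite{ranocha2022} if $\jump{v} = 0$ and
$\jump{p} = 0$ imply $\fec_{\rho v} = v \fec_\rho + pn$ and
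$\fec_{\rho e} = \frac12 |v|^2 \fec_\rho + (k+1) p v_n$.
\end{definition}

The surface fluxes to be investigated are
\begin{equation}
\label{eq:fnum}
  \fnum = \fec - \frac{\lambda}{2} \jump{u}.
\end{equation}
The usual choice of the coefficient $\lambda$ is
\[
  a := \max_\pm \bigl(|v_{\pm,n}| + c_\pm\bigr).
\]
Let $K$ be a polyhedral cell with faces $\sigma$ and outer normals $n_\sigma$, so that
$\sum_\sigma |\sigma| n_\sigma = 0$. At each face, $u_- = u_K$, $u_+$ is the state of
the neighbour, and $n = n_\sigma$. One explicit Euler step with $\Delta t > 0$ reads
\begin{equation}
\label{eq:FV}
  \unew_K = u_K - \frac{\Delta t}{|K|} \sum_\sigma |\sigma| \fnum_\sigma .
\end{equation}
Time steps will be restricted by
\begin{equation}
\label{eq:CFL}
  \frac{\Delta t}{|K|} \sum_\sigma |\sigma| \lambda_\sigma \leq \nu .
\end{equation}
In one dimension, the condition $\Delta t \leq \Delta x/(2\lambda)$ of
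\cite{ranocha2018} corresponds to $\nu = 1$.

\begin{lemma}
\label{lem:criterion}
If $\lambda\mean{u} - \fec \in G$ at every face of $K$ and \eqref{eq:CFL} holds with
$\nu = 1$, then $\unew_K \in G$.
\end{lemma}

\begin{proof}
Since $-\fnum = (\lambda\mean{u} - \fec) - \lambda u_-$, the new state is the sum of a
non-negative multiple of $u_K$ and of positive multiples of elements of $G$.
\end{proof}

\section{Positivity of the Pressure for Known Fluxes}
\label{sec:known}

Two widely used entropy conservative fluxes have the form
\begin{equation}
\label{eq:known}
  \fec_\rho = \logmean{\rho} \mean{v_n}, \quad
  \fec_{\rho v} = \mean{v} \fec_\rho + \pnum n, \quad
  \fec_{\rho e} = \Bigl( \frac{v_- \cdot v_+}{2} + \frac{k}{\logmean{\beta}} \Bigr)
  \fec_\rho + W .
\end{equation}
The flux of Chandrashekar \cite{chandrashekar2013} is given by
$\pnum = \mean{\rho}/\mean{\beta}$ and $W = \pnum \mean{v_n}$. For the flux of Ranocha
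\cite{ranocha2018,ranocha2022}, $\pnum = \mean{p}$ and
$W = (p_- v_{+,n} + p_+ v_{-,n})/2$.

\subsection{A Counterexample}
\label{sec:example}

Let $d = 1$ and $\gamma = 1.4$, and consider the subsonic data
\begin{equation}
\label{eq:example}
  (\rho, v, p)_{i-1} = (R, 0, 1), \qquad
  (\rho, v, p)_{i} = (\rho, v, p)_{i+1} = (1, 1, 1), \qquad R > 1.
\end{equation}
At the left face of cell $i$, both fluxes \eqref{eq:known} equal
$(g, \frac{g}{2} + 1, \frac74)$, where $g = \frac{R-1}{2\log R}$. With
$\lambda = a = 1 + \sqrt{1.4}$ and $\Delta t = \Delta x/(2\lambda)$,
\[
  \unew_i = \Bigl( \frac{R+3}{4}, \frac34, \frac{23}{8} \Bigr)
  + \frac{1}{2\lambda} \Bigl( g - 1, \frac{g}{2} - 1, -\frac94 \Bigr).
\]
The total energy does not depend on $R$, while the kinetic energy grows like
$R/(\log R)^2$. For $R = 10^5$, the result is $\unew_i \approx (25995, 497.8, 2.360)$,
with pressure $p \approx -0.96$.

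\subsection{A Necessary Time Step Restriction}

The failure cannot be repaired by more dissipation or by a smaller fixed CFL number.

\begin{theorem}
\label{thm:necessary}
Let $d = 1$ and let $\fec$ be an entropy conservative flux with at least one of the
following properties.
\begin{enumerate}
  \item[(a)] $\fec_\rho$ is unchanged if both pressures are multiplied by a common
  factor.
  \item[(b)] $\fec_{\rho v} = \mean{v} \fec_\rho + \pnum$, where
  $|\pnum| \leq C \mean{p}$ for some constant $C$.
\end{enumerate}
Let $\lambda$ in \eqref{eq:fnum} be any real function of $u_\pm$. Fix two densities
$\rho_- \neq \rho_+$, a speed $A > 0$, and the ratio $\Delta t/\Delta x$. If
\eqref{eq:FV} maps all data in $G$ with densities in $\{\rho_-, \rho_+\}$ and
$|v| + c \leq A$ into the closure of $G$, then
\begin{equation}
\label{eq:necessary}
  \frac{\Delta x}{A\, \Delta t}
  \geq \frac{\logmean{\rho}}{\geomean{\rho} + \harmean{\rho}} - 1 .
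\end{equation}
\end{theorem}

\begin{remark}
For density ratios $R \to \infty$, the right hand side is asymptotically equal to
$\sqrt{R}/\log R$. Property (a) holds if the density flux does not depend on the
pressure. It also holds for the flux of Ismail and Roe \cite{ismail2009} and for all
closed form fluxes in \cite[Sections 4 and 5]{ranocha2018}. Property (b) is kinetic
energy preservation \cite{jameson2008}, with any mean value of $p_\pm$ allowed as
$\pnum$. Whenever \cite[Theorem 6.1]{ranocha2018} applies, the density stays
non-negative, so that the violation concerns the pressure.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Choose velocities $v_- = v$ and $v_+ = v + \delta$ with $0 < v < v + \delta < A$, and
let $\beta_- = \beta_+ = \beta$ be so large that $|v_\pm| + c_\pm \leq A$. The
assumption for the data $(u_-, u_-, u_+)$ and $(u_-, u_+, u_+)$ and \eqref{eq:f-bound}
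yield
\begin{equation}
\label{eq:sandwich}
  -S u_+ \preceq \fnum(u_-,u_+) \preceq S u_-, \qquad S = \frac{\Delta x}{\Delta t} + A.
\end{equation}
Condition \eqref{eq:EC} reduces to
\begin{equation}
\label{eq:EC-isothermal}
  \jump{\log\rho} \fec_\rho
  + \beta\delta \bigl( \fec_{\rho v} - \mean{v} \fec_\rho \bigr) = \jump{\rho v}.
\end{equation}
In case (a), $\fec_\rho$ is independent of $\beta$, continuous in $\delta$, and equal
to $\logmean{\rho} v$ for $\delta = 0$. In case (b), the second term in
\eqref{eq:EC-isothermal} is bounded by $C\mean{\rho}\delta$. In both cases,
$\fec_\rho$ is bounded with respect to $\beta$, and
\begin{equation}
\label{eq:frho-limit}
  \fec_\rho \to \logmean{\rho}\, v \quad \text{for } \delta \to 0,
  \text{ uniformly in } \beta .
\end{equation}

Now, fix $\delta$ and let $\beta \to \infty$. By \eqref{eq:sandwich}, $\fnum$ is
bounded. Its first component shows that $\lambda$ is bounded, because
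$\jump{\rho} \neq 0$. Hence, $\lambda$, $\fec$, and $u_\pm$ converge along a
subsequence. The limits are denoted by the same symbols. They satisfy
\eqref{eq:sandwich}, $p_\pm = 0$, and $\fec_{\rho v} = \mean{v}\fec_\rho$, the latter
by \eqref{eq:EC-isothermal}. With $x = v_- - \xi$ and $y = v_+ - \xi$, there is
therefore a number $\theta$ such that
\[
  2\ell_\xi(u_-) = \rho_- x^2, \qquad 2\ell_\xi(u_+) = \rho_+ y^2, \qquad
  2\ell_\xi(\fec) = \fec_\rho\, xy + \theta (y-x)^2 .
\]
Setting $b_1 = \frac{\lambda}{2}\rho_- + \theta$, $b_2 = \fec_\rho - 2\theta$, and
$b_3 = \frac{\lambda}{2}\rho_+ - \theta$, \eqref{eq:sandwich} becomes
\[
  -S\rho_+ y^2 \leq b_1 x^2 + b_2 xy - b_3 y^2 \leq S\rho_- x^2 .
\]
This holds on the line $y - x = \delta$ and, by homogeneity and continuity, on $\R^2$.
Consequently,
\[
  0 \leq b_1 \leq S\rho_-, \quad 0 \leq b_3 \leq S\rho_+, \quad
  b_2^2 \leq 4 b_1 (S\rho_+ - b_3), \quad b_2^2 \leq 4 b_3 (S\rho_- - b_1).
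\]
The product of the last two inequalities gives $b_2^4 \leq S^4 \rho_-^2 \rho_+^2$, i.e.\
$|b_2| \leq S\geomean{\rho}$. Furthermore,
$(\rho_- + \rho_+)\theta = \rho_+ b_1 - \rho_- b_3 \leq S\rho_-\rho_+$, i.e.\
$2\theta \leq S\harmean{\rho}$. Thus,
\[
  \fec_\rho = b_2 + 2\theta \leq S \bigl( \geomean{\rho} + \harmean{\rho} \bigr).
\]
Letting $\delta \to 0$ with \eqref{eq:frho-limit}, and then $v \to A$, proves
\eqref{eq:necessary}.
\end{proof}

\subsection{A Sufficient Time Step Restriction}

\begin{theorem}
\label{thm:sufficient}
Let $\fec$ be one of the two fluxes \eqref{eq:known} and
\begin{equation}
\label{eq:lambda-known}
  \lambda \geq \Theta\, |\mean{v_n}| + (\gamma-1)\, |\jump{v_n}| + \max_\pm c_\pm,
  \qquad \Theta = \frac{\logmean{\rho}}{\geomean{\rho}} .
\end{equation}
Then \eqref{eq:FV} preserves positivity of density and pressure under the CFL condition
\eqref{eq:CFL} with $\nu = 1$.
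\end{theorem}

\begin{remark}
In the setting of Theorem~\ref{thm:necessary}, the choice
$\lambda = (\Theta + 2\gamma - 1)A$ allows
$\Delta x/(A\Delta t) = 2(\Theta + 2\gamma - 1)$. Hence, \eqref{eq:necessary} is sharp
up to a factor $2 + o(1)$ for large density ratios.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
With $X = v_- - \xi$, $Y = v_+ - \xi$, and $\bar\ell = \ell_\xi(\mean{u})$,
\[
  \ell_\xi(\fec)
  = \fec_\rho \Bigl( \frac{X \cdot Y}{2} + \frac{k}{\logmean{\beta}} \Bigr)
  + \bigl( W - \pnum \xi_n \bigr).
\]
Since $\logmean{\beta} \geq \geomean{\rho}/\geomean{p}$, the first term is at most
\[
  \Theta\, |\mean{v_n}| \bigl( \tfrac12 \geomean{\rho} |X| |Y| + k\geomean{p} \bigr)
  \leq \Theta\, |\mean{v_n}|\, \bar\ell .
\]
It is claimed that the second one is at most
$\mean{p}\, |\jump{v_n}| + (2k\gamma)^{-1/2} \bar\ell \max c_\pm$. For Ranocha's flux,
it equals $\mean{p\,(v-\xi)_n} - \frac12 \jump{p}\jump{v_n}$, and \eqref{eq:f-bound}
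applies. For Chandrashekar's flux, it equals
$\pnum (\mean{v} - \tv)_n + \pnum (\tv - \xi)_n$. Here,
$\pnum \leq \max p_\pm \leq 2\mean{p}$ and
$|(\mean{v} - \tv)_n| \leq \frac12 |\jump{v_n}|$. The remaining part is estimated using
\[
  \bar\ell \geq \sqrt{2k \mean{\rho}\mean{p}}\; |\tv - \xi|, \qquad
  \frac{(\pnum)^2}{\mean{\rho}\mean{p}}
  = \frac{\mean{\rho}/\mean{p}}{\mean{\beta}^2}
  \leq \frac{\max\beta_\pm}{\beta_-\beta_+} = \frac{\max c_\pm^2}{\gamma}.
\]
This proves the claim. Because $\mean{p} \leq (\gamma-1)\bar\ell$, it follows that
$\fec \preceq \lambda' \mean{u}$ for some $\lambda' < \lambda$. Therefore,
$\lambda\mean{u} - \fec \in G$, and Lemma~\ref{lem:criterion} can be used.
\end{proof}

\section{A Positivity Preserving Entropy Conservative Flux}
\label{sec:new}

\subsection{Construction}

The proof of Theorem~\ref{thm:necessary} indicates what has to be changed: the density
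flux must be reduced if the velocity jump is large compared with the sound speed. This
is done by the factor $\phi$ below. Moreover, the mean pressure
$\logmean{\rho}/\logmean{\beta}$ transported in \eqref{eq:known} can be close to
$\max p_\pm$ and will be limited. With
$\epsilon = \tilde c / \bigl(5(|\tv| + \tilde c)\bigr)$, set
\begin{equation}
\label{eq:star}
  p_* = \min\Bigl\{ \frac{\logmean{\rho}}{\logmean{\beta}},\,
                    (1+\epsilon)\logmean{p} \Bigr\},
  \qquad
  \rho_* =
  \begin{cases}
    \logmean{\rho}, & \text{if } p_* = \logmean{\rho}/\logmean{\beta}, \\[1ex]
    \dfrac{\jump{\rho} + k p_* \jump{\beta}}{\jump{\log\rho + k\log\beta}},
    & \text{else}.
  \end{cases}
\end{equation}
The new flux $f^*$ is
\begin{equation}
\label{eq:new}
\begin{aligned}
  f^*_\rho &= \phi \rho_* \tv_n, \qquad\qquad
  \phi = \frac{\harmean{p}}{\harmean{p} + \rho_* \kappa}, \\
  f^*_{\rho v} &= \tv f^*_\rho + \harmean{p}\, n, \\
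  f^*_{\rho e} &= \tfrac12 \bigl(|\tv|^2 - \kappa\bigr) f^*_\rho
                 + \bigl( k \phi p_* + \harmean{p} \bigr) \tv_n .
\end{aligned}
\end{equation}

\begin{theorem}
\label{thm:flux}
The flux $f^*$ is well-defined, symmetric, consistent, entropy conservative, and
preserves pressure equilibria. It is locally Lipschitz continuous on $G \times G$ and
real analytic in a neighbourhood of the diagonal $u_- = u_+$.
\end{theorem}

\begin{remark}
Since $\jump{\log\beta} = \jump{\log\rho} - \jump{\log p}$, two logarithms are required,
as for \eqref{eq:known}. Being symmetric and smooth near the diagonal, $f^*$ can also be
used as volume flux without loss of formal order \cite[Theorem 3.1]{ranocha2018}.
\end{remark}

The properties of $\rho_*$ and $p_*$ are collected first.

\begin{lemma}
\label{lem:star}
In the second case of \eqref{eq:star}, $\jump{p}\jump{\beta} > 0$, the denominator does
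not vanish, and
\[
  \logmean{p} \leq p_* \leq \logmean{\rho}/\logmean{\beta}, \qquad
  \logmean{p}\logmean{\beta} \leq \rho_* \leq \logmean{\rho}.
\]
In both cases, $0 < \rho_* \leq \logmean{\rho}$, $0 < \phi \leq 1$, and
\begin{equation}
\label{eq:star-identity}
  \rho_* \jump{\log\rho + k\log\beta} - k p_* \jump{\beta} = \jump{\rho}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
If $\jump{p}\jump{\beta} \leq 0$, the functions $p_-^{1-t} p_+^t$ and
$\beta_-^{1-t}\beta_+^t$ of $t$ are monotone in opposite directions, and their product
is $\rho_-^{1-t}\rho_+^t$. By Chebyshev's integral inequality,
\begin{equation}
\label{eq:Chebyshev}
  \jump{p}\jump{\beta} \leq 0 \implies \logmean{\rho} \leq \logmean{p}\logmean{\beta}.
\end{equation}
Hence, $\jump{p}\jump{\beta} > 0$ in the second case. Then $\jump{\log\beta}$ and
$\jump{\log\rho} = \jump{\log p} + \jump{\log\beta}$ are non-zero and of equal sign.
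Thus,
\[
  \rho_* = \frac{\jump{\log\rho}\, \logmean{\rho}
                 + k\jump{\log\beta}\, p_*\logmean{\beta}}
                {\jump{\log\rho} + k\jump{\log\beta}}
\]
is a convex combination of $\logmean{\rho}$ and $p_*\logmean{\beta}$. The bounds on
$p_*$ hold by definition and imply those on $\rho_*$. Equation
\eqref{eq:star-identity} follows in each case by insertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flux}]
All ingredients are symmetric. On the open set where
$\logmean{\rho} < (1+\epsilon)\logmean{p}\logmean{\beta}$, the flux is analytic. By
\eqref{eq:Chebyshev}, this set contains all pairs with $\jump{p}\jump{\beta} \leq 0$. On
the open set where $\jump{p}\jump{\beta} > 0$, \eqref{eq:star-identity} can be solved
for $\rho_*$, which is therefore locally Lipschitz continuous, as is $p_*$.

If $\jump{v} = 0$ and $\jump{p} = 0$, then $\kappa = 0$, $\phi = 1$, $p_* = p$, and
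$\rho_* = \logmean{\rho}$. This shows consistency and preservation of pressure
equilibria.

To verify \eqref{eq:EC}, note that
\begin{equation}
\label{eq:ell-new}
  \ell_\xi(f^*)
  = \phi \tv_n \Bigl( \tfrac12 \rho_* \bigl(|\tv-\xi|^2 - \kappa\bigr) + k p_* \Bigr)
  + \harmean{p}\, (\tv - \xi)_n .
\end{equation}
From $v_\pm - \tv = \pm\alpha_\mp\jump{v}$ and
$\beta_+\alpha_- + \beta_-\alpha_+ = \harmean{\rho}/\harmean{p}$, one gets
\[
  \jump{\beta (\tv - v)} = -\frac{\harmean{\rho}}{\harmean{p}} \jump{v},
  \qquad
  \jump{\beta (|\tv - v|^2 - \kappa)}
  = -\jump{\alpha}\, |\jump{v}|^2 \frac{\harmean{\rho}}{\harmean{p}}
  = -\frac{2\kappa \jump{\rho}}{\harmean{p}} .
\]
Together with \eqref{eq:star-identity}, the left hand side of \eqref{eq:EC} becomes
\[
  \phi \tv_n \jump{\rho} \Bigl( 1 + \frac{\rho_*\kappa}{\harmean{p}} \Bigr)
  + \harmean{\rho} \jump{v_n}
  = \tv_n \jump{\rho} + \jump{\rho (v - \tv)_n}
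  = \jump{\rho v_n}. \qedhere
\]
\end{proof}

\subsection{Preserving Positivity of Density and Pressure}

The counterpart of \cite[Theorem 6.1]{ranocha2018} for the full set $G$ is

\begin{theorem}
\label{thm:positivity}
Let $\gamma > 1$, $d \geq 1$, and $\lambda \geq a$. Then $\lambda\mean{u} \pm f^* \in G$
for all $u_\pm \in G$. Consequently, the scheme \eqref{eq:FV} with
$\fnum = f^* - \frac{\lambda}{2}\jump{u}$ preserves positivity of density and pressure
under the CFL condition \eqref{eq:CFL} with $\nu = 1$. In one dimension, it suffices
that $\Delta t \leq \Delta x/(2\lambda)$ at every face.
\end{theorem}

The argument of Zhang and Shu \cite{zhang2010} transfers this to high order.

\begin{corollary}
\label{cor:DG}
Consider a one-dimensional flux differencing scheme on the Lobatto nodes of degree
$N \geq 1$ with a symmetric and consistent volume flux and the surface flux of
Theorem~\ref{thm:positivity}. If all nodal values are in $G$ and
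$\lambda\Delta t/\Delta x \leq 1/(N(N+1))$ at every face, the cell averages are in $G$
after an explicit Euler step.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:DG}]
By conservation, the average is changed only by the two surface fluxes. It is a convex
combination of the nodal values with weight $1/(N(N+1))$ at each boundary node. Hence,
the proof of Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positivity}]
Set $\mu = \lambda - |\tv_n|$ and $h = \harmean{p}/\mean{\rho}$. Averaging
$\lambda \geq |v_{\pm,n}| + c_\pm$ with the weights $\alpha_\pm$ gives
$\mu \geq \tilde c > 0$. In particular, $\epsilon |\tv_n| \leq \mu/5$, and the density
of $\lambda\mean{u} \pm f^*$ is at least $\mu\mean{\rho} > 0$.

Insert $\phi\rho_* \leq \mean{\rho}$ and $\phi p_* \leq (1+\epsilon)\mean{p}$ in
\eqref{eq:ell-new} and compare with \eqref{eq:ell-mean}. With $Z = \tv - \xi$, this
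yields
\[
  |\ell_\xi(f^*)| \leq |\tv_n|\, \ell_\xi(\mean{u}) + \frac{\mu}{5} k \mean{p}
  + \harmean{p} |Z| .
\]
Since $\mean{p} \geq \harmean{p}$,
\[
  \frac{\ell_\xi(\lambda\mean{u} \pm f^*)}{\mean{\rho}}
  \geq \frac{\mu}{2} |Z|^2 - h |Z| + \frac{\mu}{2} \Bigl( \kappa + \frac85 k h \Bigr).
\]
The right hand side is positive for all $Z$ if
\begin{equation}
\label{eq:discriminant}
  \mu^2 \Bigl( \kappa + \frac85 k h \Bigr) > h^2 .
\end{equation}

Write $\mu = t\sqrt{\gamma h}$. Because $\harmean{p} \leq 2\min p_\pm$,
\[
  \mu^2 \geq \tilde c^{\,2}
  = \gamma \frac{(\sqrt{\rho_- p_-} + \sqrt{\rho_+ p_+})^2}{4\mean{\rho}^2}
  \geq \frac{\gamma \min p_\pm}{2\mean{\rho}} \geq \frac{\gamma h}{4},
\]
so that $t \geq \frac12$. Furthermore,
$c_\pm \leq \lambda - |v_{\pm,n}| \leq \mu + |v_\pm - \tv|$. Minkowski's inequality with
the weights $\alpha_\pm$ results in
\[
  \sqrt{\gamma h} \leq \sqrt{\gamma \mean{p}/\mean{\rho}}
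  = \bigl( \alpha_- c_-^2 + \alpha_+ c_+^2 \bigr)^{1/2} \leq \mu + \sqrt{\kappa}.
\]
Thus, $\kappa \geq \gamma h \tau^2$, where $\tau = \max\{1-t, 0\}$. Using
$\gamma k = 1 + k$, $\gamma^2 \geq 4/k$, and $2\sqrt{32/5} > 5$,
\[
  \frac{\mu^2}{h^2} \Bigl( \kappa + \frac85 k h \Bigr)
  \geq t^2 \Bigl( \frac{4\tau^2}{k} + \frac{8k}{5} + \frac85 \Bigr)
  \geq t^2 \Bigl( 5\tau + \frac85 \Bigr).
\]
The last expression is at least $\frac85$ for $t \geq 1$. On $[\frac12, 1]$, its
logarithm is concave, and it takes the values $\frac{41}{40}$ and $\frac85$ at the end
points. Hence, \eqref{eq:discriminant} holds and $\lambda\mean{u} \pm f^* \in G$. The
assertion about the scheme follows from Lemma~\ref{lem:criterion}.
\end{proof}

\begin{remark}
For the data \eqref{eq:example} with $R = 10^5$, the step of section~\ref{sec:example}
gives $p \approx 0.78$ if $f^*$ is used. The dependence of the density flux on the
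pressure does not cause the excessive mass transport described in \cite{derigs2017},
since $0 < \phi\rho_* \leq \logmean{\rho}$.
\end{remark}

\section{Fully Discrete Entropy Stability}
\label{sec:entropy}

For $\lambda \geq 0$, the flux \eqref{eq:fnum} is entropy stable in the semidiscrete
sense. The explicit Euler method produces entropy, and Tadmor
\cite[Section 7]{tadmor2003} balanced this against the dissipation by means of the
Hessian of $U$, which degenerates near vacuum. For $f^*$, a condition is obtained that
involves only the wave speeds.

\begin{theorem}
\label{thm:entropy}
For every $\omega > 0$, there is a number $\nu = \nu(\gamma, d, \omega) \in (0,1]$ with
the following property. If $\fec = f^*$, $\lambda \geq \omega a$ at every face, and
\eqref{eq:CFL} holds, then $\unew_K \in G$ and
\begin{equation}
\label{eq:entropy-inequality}
  U(\unew_K) \leq U(u_K) - \frac{\Delta t}{|K|} \sum_\sigma |\sigma| \Fnum_\sigma
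\end{equation}
for all data in $G$. Here, $\Fnum$ is the consistent and conservative entropy flux
\eqref{eq:Fnum}, which does not depend on $\Delta t$.
\end{theorem}

Entropy solutions also satisfy a minimum principle for $s$ \cite{tadmor1986}. Its
discrete version depends on the amount of dissipation.

\begin{theorem}
\label{thm:minimum}
There is an $\omega_0 = \omega_0(\gamma, d)$ such that Theorem~\ref{thm:entropy} holds
with $\nu = 1$ for $\omega \geq \omega_0$. In this case, $s(\unew_K)$ is not smaller
than the minimum of $s$ over $K$ and its neighbours.
\end{theorem}

\begin{theorem}
\label{thm:no-minimum}
Let $d = 1$, $\gamma > 1$, and $\lambda = a$. There are data in
$\{u \in G : s \geq 0\}$ such that \eqref{eq:FV} leaves this set for every entropy
conservative flux $\fec$ and every $\Delta t > 0$.
\end{theorem}

\subsection{Intermediate States}

Until section~\ref{sec:no-minimum}, $\fec = f^*$. The problem is reduced to a single
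face as in \cite{harten1983} and \cite[Chapter 2]{bouchut2004}. For $\nu \in (0,1]$,
define
\begin{equation}
  u_\pm' = u_\pm \pm \frac{\nu}{\lambda} \bigl( \fnum - f(u_\pm) \bigr), \qquad
  \E = \sum_\pm \bigl( U(u_\pm') - U(u_\pm) \bigr) + \frac{\nu}{\lambda} \jump{v_n U}.
\end{equation}

\begin{lemma}
\label{lem:interface}
Under the condition \eqref{eq:CFL}, $\unew_K$ is a convex combination of $u_K$ and the
states $u_-'$ of the faces of $K$. If $u_\pm' \in G$ and $\E \leq 0$ at these faces,
then \eqref{eq:entropy-inequality} holds with
\begin{equation}
\label{eq:Fnum}
  \Fnum = \mean{v_n U} + \frac{\lambda}{2\nu} \jump{U(u') - U(u)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta_\sigma = \Delta t |\sigma| \lambda_\sigma/(\nu |K|)$, so that
$\sum_\sigma \theta_\sigma \leq 1$. Since $\sum_\sigma |\sigma| n_\sigma = 0$,
$\unew_K = u_K + \sum_\sigma \theta_\sigma (u_{-,\sigma}' - u_K)$. The inequality
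$\E \leq 0$ is equivalent to
$\frac{\lambda}{\nu} (U(u_-') - U(u_-)) \leq v_{-,n} U(u_-) - \Fnum$. Convexity of $U$
and summation over the faces give \eqref{eq:entropy-inequality}.
\end{proof}

Exchanging $u_\pm$ and reversing $n$ exchanges $u_\pm'$, preserves $\E$, and changes the
sign of $\Fnum$. With
\[
  m_\pm = \rho_\pm \Bigl( 1 \mp \frac{\nu}{\lambda} v_{\pm,n} \Bigr), \qquad
  j = \frac{\nu}{\lambda} \fnum_\rho,
\]
the intermediate densities are $\rho_\pm' = m_\pm \pm j$, and
\begin{equation}
\label{eq:E-s}
  \E/k = \sum_\pm \bigl( m_\pm s_\pm - \rho_\pm' s_\pm' \bigr).
\end{equation}
Under a change of units
$(\rho, v, p, \lambda) \mapsto (\theta_1\rho, \theta_2 v, \theta_1\theta_2^2 p,
\theta_2\lambda)$, the states $u_\pm'$ transform like $u_\pm$, and $s$ is shifted by a
constant. Since $\rho_-' + \rho_+' = m_- + m_+$, $\E$ is multiplied by $\theta_1 > 0$.
Thus, one density and one pressure can be normalised.

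In the following, $C$ denotes positive constants that may change from line to line and
are independent of $u_\pm$, $n$, $\lambda$, and $\nu$. The next lemma is used for large
jumps.

\begin{lemma}
\label{lem:large}
For every $\eta > 0$, there is a $C = C(\gamma,\eta)$ such that
$\pm f^* \preceq a\,(C u_- + \eta u_+)$. The same holds with $u_-$ and $u_+$ exchanged.
\end{lemma}

\begin{proof}
Let $X = v_- - \xi$, $Y = v_+ - \xi$, and $Z = \alpha_- X + \alpha_+ Y$. By
\eqref{eq:ell-new},
\[
  |\ell_\xi(f^*)| \leq a \bigl( \phi\rho_* |Z|^2 + \phi\rho_*\kappa + k p_* \bigr)
  + \harmean{p} |Z| .
\]
Let $N > 1$. A logarithmic mean $\logmean{b}$ is at most $N b_-$ if $b_+ \leq N b_-$,
and at most $b_+/\log N$ otherwise. This and the definition of $\phi$ imply
\[
  p_* \leq 2N p_- + \frac{2 p_+}{\log N}, \qquad
  \phi\rho_*\kappa \leq \harmean{p} \leq 2 p_- .
\]
If $\rho_+ \leq N\rho_-$, use $Z = X + \alpha_+\jump{v}$ and
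$\alpha_+^2 |\jump{v}|^2 \leq N\kappa$. Otherwise, use
$|Z|^2 \leq \alpha_- |X|^2 + |Y|^2$ and $\alpha_-\rho_* \leq \rho_-$. In both cases,
\[
  \phi\rho_* |Z|^2 \leq 2N \rho_- |X|^2 + 4N p_- + \frac{\rho_+ |Y|^2}{\log N}.
\]
Finally, $\sqrt{p_\pm} \leq a\sqrt{\rho_\pm}$ gives
\[
  \harmean{p} |Z| \leq 2 p_- |X| + \sqrt{p_- p_+}\, |Y|
  \leq a \Bigl( p_- + \rho_- |X|^2 + p_- \log N + \frac{\rho_+ |Y|^2}{\log N} \Bigr).
\]
Each term belonging to $u_+$ carries the factor $1/\log N$. In view of \eqref{eq:ell},
it suffices to choose $N$ large. The last assertion follows by symmetry.
\end{proof}

Small jumps are treated in \emph{centred variables}. The units are chosen such that the
state $\mean{u}$ has density and pressure one, and the Galilean transformation
$Tb = (b_\rho,\, b_{\rho v} - \tv b_\rho,\, \ell_{\tv}(b))$ is applied. This linear map
subtracts $\tv$ from the velocity of a state. It preserves $\rho$, $p$, $U$, and the
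order $\preceq$, and satisfies $Tf(u) = \tv_n Tu + f(Tu)$. Then
\[
  T u_\pm = \bar u \pm q, \qquad \bar u = (1, 0, k),
\]
where $q$ is bounded, because $-\bar u \preceq q \preceq \bar u$.

\begin{lemma}
\label{lem:small}
There are $q_0, C > 0$, depending only on $\gamma$ and $d$, such that in centred
variables
\begin{align}
\label{eq:first-order}
  \bigl| T (f^* - f(u_\pm)) \bigr| &\leq C a |q| && \text{for all } q, \\
\label{eq:second-order}
  \bigl| T (f^* - f(u_\pm)) \pm (\tv_n + f'(\bar u))\, q \bigr| &\leq C a |q|^2
  && \text{for } |q| \leq q_0 .
\end{align}
Moreover, $a \geq 1$ for $|q| \leq q_0$.
\end{lemma}

\begin{proof}
For small $q$, the sound speeds are close to $\sqrt\gamma$, so that $a \geq 1$. The
means $\logmean{\rho}$, $\logmean{p}$, $\logmean{\beta}$, $\harmean{p}$ are smooth even
functions of $q$ and hence equal to $1 + O(|q|^2)$, while $\kappa = O(|q|^2)$. By
Lemma~\ref{lem:star}, $\rho_*$, $p_*$, and $\phi$ are $1 + O(|q|^2)$ as well, uniformly
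in $\epsilon$. Therefore,
\[
  T f^* = \phi\tv_n \bigl( \rho_*, 0, k p_* - \tfrac12 \rho_*\kappa \bigr)
  + \harmean{p}\, (0, n, 0)
  = \tv_n \bar u + f(\bar u) + O(a |q|^2).
\]
Subtracting $Tf(u_\pm) = \tv_n (\bar u \pm q) + f(\bar u \pm q)$ proves
\eqref{eq:second-order}, and thus \eqref{eq:first-order} for $|q| \leq q_0$. By
Theorem~\ref{thm:positivity} and \eqref{eq:f-bound}, $T(f^* - f(u_\pm))$ always lies in
the order interval between $-3a\bar u$ and $3a\bar u$. This gives
\eqref{eq:first-order} for $|q| \geq q_0$.
\end{proof}

\subsection{Entropy Inequality}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
By Lemma~\ref{lem:interface}, $u_\pm' \in G$ and $\E \leq 0$ have to be shown for all
$\nu$ below a threshold independent of the states. In this proof, constants may depend
on $\omega$. Without loss of generality, $\rho_+ \leq \rho_- = 1$ and $p_- = 1$.

Lemma~\ref{lem:large} with $\eta = \omega/4$ and \eqref{eq:f-bound} yield
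\[
  u_\pm' \succeq (1 - C\nu) u_\pm + \frac{\nu}{4} u_\mp
  \succeq (1 - C\nu) \Bigl( u_\pm + \frac{\nu}{4} u_\mp \Bigr).
\]
The pressure of the state in the last bracket is
$p_\pm + \frac{\nu}{4} p_\mp
+ \frac{(\gamma-1)\nu\rho_-\rho_+}{2(4\rho_\pm + \nu\rho_\mp)} |\jump{v}|^2$.
For small $\nu$, it follows that $u_\pm' \in G$, $\rho_\pm' \geq \rho_\pm/2$, and
\[
  p_\pm' \geq (1 - C\nu)\, \pi_\pm, \qquad
  \pi_\pm := p_\pm + \frac{\nu}{4} p_\mp + \frac{\gamma-1}{10}\, \nu\rho_+ |\jump{v}|^2 .
\]
In addition, $0 < m_\pm \leq 2\rho_\pm$, $|j| \leq C\nu$, and
$|\rho_\pm' - \rho_\pm| \leq C\nu$. Hence, $\log x \leq x - 1$ implies
$\rho_-' \log\rho_-' \leq C\nu$ and $m_+ \log(\rho_+'/\rho_+) \leq C\nu$. Inserting
these estimates and $s_- = 0$ in \eqref{eq:E-s} leads to
\begin{equation}
\label{eq:E-estimate}
  \E/k \leq C\nu + \gamma j \log\rho_+' - \rho_-' \log\pi_-
  - \rho_+' \log\pi_+ + m_+ \log p_+ .
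\end{equation}
Three cases are distinguished, using
\[
  Q = \frac{\max\{p_-,\, p_+,\, \rho_- |\jump{v}|^2\}}{\min\{p_-, p_+\}} \geq 1
\]
and thresholds $r_0$ and $Q_0$, which are fixed in this order.

\emph{Case 1: $\rho_+ \leq r_0$.}
Here, $j/\nu = \frac12 (1 - \rho_+) + f^*_\rho/\lambda$, and
$|f^*_\rho|/\lambda \leq \logmean{\rho}/\omega$ tends to zero with $\rho_+$. For small
$r_0$, this gives $\nu/4 \leq j \leq \nu$. Since $\pi_+ - p_+ \geq \nu/4 \geq j/4$,
\[
  m_+ \log\frac{\pi_+}{p_+} \geq m_+ \frac{\pi_+ - p_+}{\pi_+} \geq \frac{j m_+}{4\pi_+},
  \qquad
  j \log\frac{\rho_+'}{4\pi_+} \leq j\, \frac{m_+ + j}{4\pi_+}
  \leq \frac{j m_+}{4\pi_+} + j .
\]
Together with $\pi_- \geq 1$ and $\rho_+' = m_+ + j$, \eqref{eq:E-estimate} becomes
\[
  \E/k \leq C\nu + (\gamma-1)\, j \log\rho_+' + j \log\frac{\rho_+'}{\pi_+}
  - m_+ \log\frac{\pi_+}{p_+}
  \leq C\nu + (\gamma-1)\, j \log(2 r_0 + \nu).
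\]
The constant does not depend on $r_0$. As $j \geq \nu/4$, the right hand side is
negative if $r_0$ and $\nu$ are small enough. From now on, $r_0$ is fixed, and constants
may depend on it.

\emph{Case 2: $\rho_+ \geq r_0$ and $Q \geq Q_0$.}
The last two terms in \eqref{eq:E-estimate} equal
$-\rho_+' \log(\pi_+/p_+) - j\log p_+$. Moreover, $|\log p_+| \leq \log Q$,
$|\log\rho_+'| \leq C$, and $\rho_\pm' \geq r_0/2$. Both ratios $\pi_\pm/p_\pm$ are at
least one, and the ratio on the side of the smaller pressure is at least
$1 + \nu Q/C_1$ for a constant $C_1$. Thus, with another constant $C_2$,
\[
  \E/k \leq C_2 \nu (1 + \log Q) - \frac{r_0}{2} \log\Bigl( 1 + \frac{\nu Q}{C_1} \Bigr).
\]
For $\nu \leq \nu_1 := r_0/(4C_2)$, concavity yields
$\log(1 + \nu Q/C_1) \geq \frac{\nu}{\nu_1} \log(1 + \nu_1 Q/C_1)$. Therefore,
\[
  \E/k \leq C_2 \nu \Bigl( 1 + \log Q - 2\log\Bigl( 1 + \frac{\nu_1 Q}{C_1} \Bigr) \Bigr),
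\]
which is negative for $Q \geq Q_0$, with $Q_0$ independent of $\nu$.

\emph{Case 3: $\rho_+ \geq r_0$ and $Q \leq Q_0$.}
Entropy conservation of $f^*$ implies
\[
  \E = \sum_\pm \bigl( U(u_\pm') - U(u_\pm) - w_\pm \cdot (u_\pm' - u_\pm) \bigr)
  - \frac{\nu}{2} \jump{w} \cdot \jump{u}.
\]
Pass to centred variables. Since $T$ is linear and $U \circ T = U$, all terms can be
evaluated at the transformed states. The bounds on $Q$ and on the density ratio confine
$\bar u \pm q$ to a fixed compact convex subset of $G$. Hence,
$\jump{w} \cdot \jump{u} \geq |q|^2/C$. By \eqref{eq:first-order},
$|T(u_\pm' - u_\pm)| \leq C\nu |q|$. For small $\nu$, Taylor's theorem gives
$\E \leq C\nu^2 |q|^2 - \nu |q|^2/C \leq 0$.
\end{proof}

\subsection{Minimum Principle for Increased Dissipation}

\begin{proof}[Proof of Theorem~\ref{thm:minimum}]
Let $\nu = 1$ and $\omega \geq 1$, and use centred variables, so that
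$s(\bar u) = U(\bar u) = 0$. In this proof, constants do not depend on $\omega$. Set
\[
  L(q) = s'(\bar u) \cdot q = (\gamma-1) q_{\rho e} - \gamma q_\rho, \qquad
  D = |L(q)| + |q|^2 .
\]

At first, it is shown that
\begin{equation}
\label{eq:gap}
  \min\{s_-, s_+\} \leq -D/C .
\end{equation}
This claim is even in $q$, so $L(q) \leq 0$ can be assumed. Since
$\rho_+ = 1 + q_\rho \in (0,2)$, one has
$\rho_+^\gamma \geq 1 + \gamma q_\rho + q_\rho^2/C$ and
\[
  p_+ = 1 + \gamma q_\rho + L(q) - \frac{\gamma-1}{2\rho_+} |q_{\rho v}|^2
  \leq \rho_+^\gamma - \frac{1}{C} \bigl( |L(q)| + q_\rho^2 + |q_{\rho v}|^2 \bigr).
\]
As $q$ is bounded, $q_{\rho e}^2 \leq C(|L(q)| + q_\rho^2)$. Now, \eqref{eq:gap} follows
from $s_+ \leq p_+/\rho_+^\gamma - 1$.

The intermediate states are $Tu_\pm' = \bar u + e_\pm$, where
$e_\pm = \pm T(f^* - f(u_\pm))/\lambda$. By \eqref{eq:first-order},
$|e_\pm| \leq C|q|/\omega$. Thus, for large $\omega$, they lie in a fixed compact ball
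in $G$ around $\bar u$. For $|q| \leq q_0$, \eqref{eq:second-order} reads
\begin{equation}
\label{eq:e}
  e_\pm = -\frac{1}{\lambda} \bigl( \tv_n + f'(\bar u) \bigr) q + O(|q|^2/\omega).
\end{equation}
The specific entropy is transported with the flow, i.e.\ $s'(u) f'(u) = v_n s'(u)$, so
that $L(f'(\bar u) q) = 0$. Hence, $|L(e_\pm)| \leq CD/\omega$ for $|q| \leq q_0$. The
same is true for $|q| \geq q_0$, where $|q| \leq D/q_0$. By Taylor's theorem and
\eqref{eq:gap},
\[
  s(u_\pm') \geq -CD/\omega \geq \min\{s_-, s_+\}
\]
for large $\omega$. The minimum principle follows from Lemma~\ref{lem:interface} and the
convexity of the sets $\{s \geq s_0\}$.

It remains to prove $\E \leq 0$. The function $H = U(\bar u + q) + U(\bar u - q)$ of $q$
is convex and even, vanishes at zero, and has a positive definite Hessian there. Since
$q$ is bounded, $H \geq |q|^2/C$. Furthermore,
\[
  \E + H = U(\bar u + e_-) + U(\bar u + e_+) + \frac{1}{\lambda} \jump{v_n U}.
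\]
Let $|q| \geq q_0$. By convexity, $U(\bar u \pm q) \geq -C$, so that
$|U(u_\pm)| \leq C + H$ and $\E + H \leq C(1 + H)/\omega \leq CH/\omega$. Let
$|q| \leq q_0$. As the entropy flux has the derivative $U' f'$,
\[
  \jump{v_n U} = \tv_n \jump{U} + \jump{(v - \tv)_n U}
  = 2\, U'(\bar u) \cdot \bigl( \tv_n + f'(\bar u) \bigr) q + O(a |q|^2).
\]
By \eqref{eq:e}, the linear terms cancel, and
$\E + H \leq C|q|^2/\omega \leq CH/\omega$ again. Thus, $\E \leq 0$ for large $\omega$.
\end{proof}

\subsection{Failure of the Minimum Principle for the Usual Dissipation}
\label{sec:no-minimum}

The states are chosen such that $\jump{w}$ is parallel to $s'(u_-)$. Entropy
conservation then determines the relevant component of the flux completely.

\begin{proof}[Proof of Theorem~\ref{thm:no-minimum}]
For $z < 0$ and $v > 0$, set $y = (k+1)(e^z - 1 - z)$ and
\[
  (\rho, v, p)_- = (1, v, 1), \qquad (\rho, v, p)_+ = (e^{y+z}, v, e^y).
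\]
Then $s_- = 0$, $s_+ = \gamma(1 - e^z) > 0$, and
$\jump{\log\rho + k\log\beta} = (k+1)\jump{\beta}$ with $\jump{\beta} = e^z - 1$.
Consider the linear form
\[
  \Lambda(b) = k\, s'(u_-) \cdot b = \ell_v(b) - (k+1) b_\rho .
\]
Condition \eqref{eq:EC} states that $\Lambda(\fec) = -v\jump{\rho}/\jump{\beta}$, and
$\Lambda(f(u_-)) = -v$ by \eqref{eq:ell}. For the data $(u_-, u_-, u_+)$ and
$\lambda = v + \max c_\pm$, it follows that
\begin{equation}
\label{eq:Lambda}
  \frac{\Delta x}{\Delta t}\, \Lambda(\unew_i - u_-)
  = v \Bigl( \frac{\jump{\rho}}{\jump{\beta}} - 1 + \frac12 \Lambda(\jump{u}) \Bigr)
  + \frac{\max c_\pm}{2}\, \Lambda(\jump{u}).
\end{equation}
With $y = (k+1)(z^2/2 + z^3/6) + O(z^4)$,
\begin{align*}
  \frac{\jump{\rho}}{\jump{\beta}} - 1
  &= \frac{e^y - 1}{1 - e^{-z}}
  = (k+1) \Bigl( \frac{z}{2} + \frac{5z^2}{12} \Bigr) + O(z^3), \\
  \Lambda(\jump{u})
  &= k (e^y - 1) - (k+1)(e^{y+z} - 1) = -(k+1)(z + z^2) + O(z^3).
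\end{align*}
Hence, the coefficient of $v$ in \eqref{eq:Lambda} is $-(k+1) z^2/12 + O(z^3)$. Fix
$z < 0$ such that it is negative. The last term in \eqref{eq:Lambda} does not depend on
$v$. Therefore, $\Lambda(\unew_i - u_-) < 0$ for large $v$ and all $\Delta t > 0$.
However, the convex set $\{u \in G : s \geq 0\}$ is contained in the half space
$\Lambda(u - u_-) \geq 0$.
\end{proof}

\section{Summary and Conclusions}
\label{sec:summary}

The positivity theorem of \cite{ranocha2018} does not extend to the pressure for the
fluxes considered there. For an entropy conservative flux with LLF type dissipation,
kinetic energy preservation and a pressure independent density flux each rule out a CFL
condition that is uniform up to vacuum. The fluxes of Chandrashekar and Ranocha can
still be used with the coefficient \eqref{eq:lambda-known}, at the cost of a time step
restriction of unavoidable order. A different reason to let the pressure enter the
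density flux, the conservation of acoustic energy, has been found by Bercik and Zingg
\cite{bercik2026}.

Entropy conservation itself is no obstacle. The flux \eqref{eq:new} preserves positivity
of density and pressure with the usual dissipation and CFL condition, and it is entropy
stable in the fully discrete sense for a CFL number independent of the data. The minimum
principle for the specific entropy can be added by enlarging the dissipation by a fixed
factor, and some enlargement is necessary.

Some questions remain. The constants $\nu$ in Theorem~\ref{thm:entropy} and $\omega_0$
in Theorem~\ref{thm:minimum} have not been made explicit. In particular, it has not been
decided whether \eqref{eq:entropy-inequality} holds for $\lambda = a$ and $\nu = 1$.
Moreover, this article is purely analytical, and the performance of $f^*$ in
simulations, especially as a volume flux, has not been tested.

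\end{document}
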